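# How far does the boundary determine an abstract Young representation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every Weyl group, the largest number of non-isomorphic minimal abstract Young representations with the same cell and the same boundary values. It is 1 in types $A_n,B_n,D_n,E_6,F_4$, it is 2 in types $G_2,E_7$, and it is 3 in type $E_8$. We also determine all finite Coxeter groups for which it is 1. This extends the boundary theorem of Adin, Brenti and Roichman to types $B_n$ and $F_4$ and to vanishing diagonal coefficients. It also shows that their statement needs a correction in types $E_7$ and $E_8$.

## 1. Introduction

Let $(W,S)$ be a Coxeter system and $K\subseteq W$ a finite nonempty set. An *abstract Young (AY) pair* is a complex representation $\rho$ of $W$ with a basis $(C_w)_{w\in K}$ such that
$$\rho(s)C_w=a_s(w)C_w+b_s(w)C_{ws},\qquad b_s(w)=0\ \text{ if } ws\notin K .$$
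It is *minimal* if no proper nonempty subset of the basis spans a submodule. Its *boundary datum* is $K$ together with the values $a_s(w)=\pm1$ for $ws\notin K$. Let $N(W)$ be the supremum, over boundary data, of the number of isomorphism classes of minimal AY representations with that datum. Counting the AY representations on a given cell is a problem of Kazhdan [ABR1, Problem 1.1].

**Previous results.** The boundary theorem [ABR2, Theorem 1.1] asserts that $N(W)=1$ when $W$ is simply laced. Its proof uses the formula $a_s(w)=1/f(w\alpha_s)$, with $f$ linear. That formula is established only when **no diagonal coefficient vanishes** [ABR2, Theorem 2.7]. These representations come from the calibrated modules of Kriloff and Ram [KR, R], to whom [ABR2] credits an equivalent result.

Vanishing coefficients do occur, for example in induced pairs and in Young's form for $B_n$. In types $B$ and $D$, [ABR2] and Cherniavsky [Ch] construct particular families. I know of no earlier boundary theorem covering vanishing coefficients or all minimal pairs of a non-simply-laced type.

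**Theorem A.** *For finite Coxeter groups, $N(W_1\times W_2)=N(W_1)N(W_2)$, and the values on irreducible groups are as follows, with $r=\lfloor (m-1)/2\rfloor$.*

| $W$ | $A_n,B_n,D_n,E_6,F_4$ | $G_2,E_7$ | $E_8$ | $I_2(m)$ | $H_3,H_4$ |
|---|---|---|---|---|---|
| $N(W)$ | $1$ | $2$ | $3$ | $\binom r{\lfloor r/2\rfloor}$ | $\ge2$ |

*Thus the boundary determines every minimal AY representation of a finite Coxeter group if and only if all its components have type $A,B,D,E_6$ or $F_4$. In type $E_7$, it determines the representation up to exchanging the two irreducibles of dimension $512$.*

The proof rests on a structure theorem for arbitrary minimal pairs.

**Theorem B.** *Let $W\ne W(G_2)$ be an irreducible Weyl group. Consider a minimal AY pair for which the reflections $wsw^{-1}$ with $a_s(w)\neq0$ generate $W$. Then there are a linear functional $f$ and a $W$-invariant function $k\not\equiv0$ on the roots such that*
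$$a_s(w)\,f(w\alpha_s)=k_{\alpha_s}\qquad(w\in K,\ s\in S).$$
*Every minimal AY representation of a Weyl group without $G_2$ factors is induced from a reflection subgroup, on which it is an outer tensor product of such pairs.*

I do not determine $N(H_3)$ or $N(H_4)$ exactly. For infinite groups I give only the following counterexample to the unrestricted statement in [ABR2].

**Example.** In type $\tilde A_2$, let $K=\{e,s_0,s_1,s_2\}$. Let $s_i$ fix $C_{s_j}$ for $j\ne i$ and act by
$$C_e\mapsto aC_e+(1-a)C_{s_i},\qquad C_{s_i}\mapsto(1+a)C_e-aC_{s_i}.$$
The braid relations hold for $a=0$ and $a=2$. Both pairs are minimal, with all boundary values $1$. The trace of $s_0s_1s_2$ is $a^3-3a$, so they are not isomorphic.

## 2. The diagonal coefficients

From now on $W$ is finite, with root system $\Phi$ spanning a Euclidean space $V$. Roots are also viewed as linear forms, and $x_i$ denotes the coordinate $e_i(x)$.

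In a minimal pair, $K$ is convex and $b_s(w)\ne0$ whenever $w,ws\in K$ [ABR1, Corollary 4.4]. We identify $K$ with the corresponding open convex cone. A root is *interior* if its hyperplane meets $K$. It is a *wall* if it is positive on $K$ and defines a facet. Interior roots, walls and their negatives are *active*. The active roots are exactly the $\pm w\alpha_s$ with $w\in K$.

A *corner* is a codimension-two flat $X$ such that $\overline K$ contains a nonempty open subset of $X$. Its roots $\Phi\cap X^\perp$ form a dihedral system with, say, $m$ lines. Near a generic point of $X\cap\overline K$, the cone is a sector of $l$ chambers, where $l\le m$ or $l=2m$. All roots of the corner are active if $l\ge m-1$.

**Lemma 1** (compare [ABR1, Theorems 5.2 and 11.1]). *For a minimal pair, $a_s(w)=a(w\alpha_s)$ for an odd function $a$ on the active roots. It equals $\pm1$ on walls, differs from $\pm1$ on interior roots, and determines $\rho$ up to isomorphism.*

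*Proof.* For $w,ws\in K$, the relation $s^2=1$ gives $a_s(ws)=-a_s(w)$ and $b_s(w)b_s(ws)=1-a_s(w)^2\ne0$.

Suppose $w,ws,wst,\dots,u$ are $m=m(s,t)$ consecutive chambers in $K$, and let $s'$ be the next letter of the alternating word. Apply the braid relation to $C_w$ and compare coefficients of $C_u$. After cancelling the nonzero $b$'s, we get $a_t(w)=a_{s'}(u)$. Here $w\alpha_t=u\alpha_{s'}$. By convexity, such steps connect any two panels of $\overline K$ in one hyperplane. So $a$ is well defined.

Fix $w_*\in K$. The product of the $b$'s along a geodesic from $w_*$ to $w$ is the coefficient of $C_w$ in $\rho(w^{-1}w_*)C_{w_*}$, so it does not depend on the geodesic. Rescale $C_w$ by this product. Then $b=1$ on edges directed away from $w_*$, and $b=1-a^2$ on the reverse edges. ∎

For a product group, $K$ is a product cone, and Lemma 1 identifies $\rho$ with an outer tensor product of minimal pairs. Hence $N$ is multiplicative.

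Until Section 7, $\Phi$ is crystallographic without $G_2$ factors. A *solution* is an odd function $a$ on the active roots, with the prescribed wall values, that extends at each corner to all roots of the corner so that
$$a_1a_2+a_2a_3+\dots+a_{m-1}a_m=a_1a_m. \tag{Q}$$
Here $a_1,\dots,a_m$ are the values on a positive system, in angular order. When some root of the corner is inactive, the condition reads as follows.

* At an $A_2$-corner with $l=1$, the two wall values agree.
* At a $B_2$-corner with $l=1$, there is no condition.
* At a $B_2$-corner with $l=2$, called a *right corner*, either the wall values agree or the bisecting root has value $0$.

The solutions form a closed algebraic set. A solution is *strict* if $a\neq\pm1$ on interior roots.

We use the Demazure–Lusztig operators [L, R]. Let $q_\alpha$ be invariant parameters and let $t$ be a character of the root lattice with $t(\alpha)\ne1$ for all roots. On a basis indexed by the whole group, the operators
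$$T_sC_w=A(w\alpha_s)C_w+\bigl(q_{\alpha_s}-A(w\alpha_s)\bigr)C_{ws},\qquad A(\alpha)=\frac{q_\alpha-1}{1-t(\alpha)^{-1}}, \tag{1}$$
satisfy the braid relations and $(T_s-q_{\alpha_s})(T_s+1)=0$. We need this only in rank two.

**Proposition 2.** *The function $a$ of a minimal pair is a strict solution. Conversely, every solution defines a representation*
$$\rho_a(s)C_w=a(w\alpha_s)C_w+(1-a(w\alpha_s))C_{ws}\qquad(C_u=0\text{ for }u\notin K),$$
*which is minimal if $a$ is strict.*

*Proof.* Apply the braid relation to $C_w$. If $m=3$ and $w,ws\in K$, the coefficient of $C_{ws}$ gives $a_1a_3-a_1a_2=a_2a_3$. If $m=4$ and $w,ws,wst\in K$, the coefficient of $C_{wst}$ gives $a_1a_4-a_1a_2-a_2a_3=a_3a_4$. The case $l=1$ is clear. At a right corner with different wall values and bisector value $p\neq\pm1$, the element $st$ has determinant $1$, trace $\pm2p$, and order dividing $4$. So $p=0$.

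For the converse, work at one corner. Put $q=e^{zk}$ and $t=e^{zf}$ in (1) and let $z\to0$. This proves the relations on the whole dihedral group when $a=k/f$. Such points are dense in (Q), so the relations hold on all of (Q). At a wall $\beta$, either $a(\beta)=1$ or $a(-\beta)=1$, so the off-diagonal entries across that hyperplane vanish in one direction. The sector therefore spans a subquotient. ∎

Write $a\sim a'$ if $\rho_a\cong\rho_{a'}$. The character of $\rho_a$ is polynomial in $a$ and has only finitely many possibilities. Hence, as in [ABR2], **solutions in a connected family are equivalent**.

A *subsystem* means the root system of a reflection subgroup. Let $\Phi_0$ be the subsystem generated by the walls, and $W_0$ its group.

**Lemma 3.** *Let $\Psi\supseteq\Phi_0$ be a subsystem. Solutions for $\Phi$ restrict to solutions for $\Psi$. Solutions for $\Psi$ extend by zero to solutions for $\Phi$, and extension by zero is induction of representations.*

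*Proof.* At any corner, $\Psi$ contains either all the roots or only mutually orthogonal lines. A function supported on orthogonal lines satisfies (Q). This proves the first two assertions.

Let $Y$ be the set of $y\in W$ whose chamber lies in the fundamental $\Psi$-chamber. For $y\in Y$ and $s\in S$, either $y\alpha_s\notin\Psi$ and $ys\in Y$, or $ys=s'y$ with $s'$ a simple reflection of $\Psi$. Therefore $C_{uy}\mapsto C_u\otimes y$ identifies the extension by zero with the induced right module. ∎

Write $a^\Psi$ for the restriction of $a$ to $\Psi$, extended by zero. It is strict if $a$ is.

The *support* of $a$ is the set of active roots with $a\ne0$. Call $a$ *primitive* if the reflections in its support generate $W$. A *model* of $a$ is a pair $(f,k)$, with $f:V\to\mathbb C$ linear and $k\not\equiv0$ invariant, such that
$$a(\alpha)f(\alpha)=k_\alpha\quad\text{for all active }\alpha. \tag{2}$$
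With two root lengths, write $k=c$ on short roots and $k=d$ on long roots. Put $f_i=f(e_i)$.

## 3. Proof of Theorem B

By Lemma 3, it suffices to show that a primitive strict solution $a$ on an irreducible $\Phi$ has a model.

### 3.1. Corners and pieces

At an $A_2$-corner with all roots active, (Q) shows that the support has $0$, $1$ or $3$ lines. If it has three, $1/a$ is additive. At a $B_2$-corner, (Q) reads
$$(u+v)\,a(e_1)=(u-v)\,a(e_2),\qquad u=a(e_1-e_2),\quad v=a(e_1+e_2).$$
Call a $B_2$-corner *mixed* if at least three of its lines are in the support. The equation has these consequences.

* If $l\ge2$ and both lengths occur in the support, the corner is mixed.
* At a mixed corner, (2) has a nonzero solution, unique up to scale. Call $(c:d)$ the *type* of the corner.
* If exactly one line is missing from the support, $k$ vanishes on its length. The two lines of the other length have equal values up to sign.

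Cut $K$ along the hyperplanes of the support. Call the regions *pieces*, and their inward facet roots *sides*. The facts above exclude the dihedral angles $2\pi/3$ and $3\pi/4$. So all angles are $\pi/2$, $\pi/3$ or $\pi/4$. By Coxeter's theorem [Co], each piece is a chamber of the reflection group generated by its sides. Its sides are linearly independent, and any two meet at a corner.

If two orthogonal sides meet at a mixed corner, both are interior. Indeed, their values agree up to sign, so otherwise both would be walls, and the corner would have only two support lines.

Now cross an interior side $\alpha$ into the adjacent piece. Each other side $\beta$ is replaced by a side $\beta'$ at the same corner. We have $\beta'=s_\alpha\beta$ with one exception: the corner has exactly three support lines, and $\alpha$ lies on one of the two orthogonal ones. Call such a crossing a *mutation*. The type of that corner vanishes on the length different from that of $\alpha$.

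Crossing preserves the span of the sides, so by primitivity every piece has full rank.

If $\Phi$ is simply laced, there are no mutations. All pieces are then chambers of one group, which must be $W$. So every active root is in the support. The functional equal to $1/a$ on the sides of a piece is unchanged under crossing, and gives a model with $k=1$.

It remains to treat $B_n$ and $F_4$.

### 3.2. Rank three

Call two sides of a piece *linked* if they are non-orthogonal or meet at a mixed corner.

**Lemma 4.**

(a) *Let $X,Y$ be mixed corners with a common root, such that $\overline K$ contains a nonempty open subset of $X\cap Y$. Then they have the same type.*

(b) *Let $\alpha,\beta,\gamma$ be sides of a piece with $\gamma\perp\alpha,\beta$. Suppose $(\beta,\gamma)$ is mixed and $\alpha,\beta$ are linked. Then $\alpha,\beta$ make a dihedral angle $\pi/4$. If $\alpha$ is interior, then $(\beta',\gamma)$ is mixed in the piece across $\alpha$.*

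*Proof.* (a) Assume $X\ne Y$ and localize at a generic point of $X\cap Y\cap\overline K$. Rescaling the roots if necessary, we get a system $B_3$. The common root is $e_3$, and the corners belong to the coordinate pairs $(1,3)$ and $(2,3)$. Choose signs so that $e_1,e_2\in\overline K$. Then $e_3$ is active and $e_1-e_2$ is interior. Put
$$p=a(e_1-e_2),\qquad u_i=a(e_i-e_3),\qquad v_i=a(e_i+e_3).$$

Suppose first that $e_3$ is interior. Two $A_2$-corners give
$$u_1(p+u_2)=pu_2,\qquad v_1(p+v_2)=pv_2. \tag{3}$$
If $p=0$, then $u_1u_2=v_1v_2=0$, so both mixed corners have $d=0$. If $p\ne0$ and some $u_i$ or $v_i$ vanishes, both again have $d=0$. Otherwise
$$c/d=\tfrac12a(e_3)(v_i^{-1}-u_i^{-1}),$$
which is independent of $i$ by (3).

Now let $e_3$ be a wall. Mixedness makes both $e_i-e_3$ interior, so $K$ contains the positive orthant. We may assume that the corner $(2,3)$ has $d\ne0$. Then $u_2v_2\ne0$ and $e_2$ is interior. Thus (Q) holds for the triples
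$$\{e_1-e_2,\ e_2-e_3,\ e_1-e_3\},\qquad\{e_3-e_1,\ e_1+e_2,\ e_2+e_3\}.$$
If $e_1$ is interior, it also holds for $\{e_3-e_2,\ e_1+e_2,\ e_1+e_3\}$.

If $u_1=0$, the second triple gives $a(e_1+e_2)=0$. Mixedness gives $v_1\ne0$ and makes $e_1$ interior, contradicting the third triple. So $u_1\neq0$.

The first two triples now give a functional $f$ equal to $1/a$ on $e_2\pm e_3$, $e_1\pm e_2$ and $e_1-e_3$. The corners $(1,2)$ and $(2,3)$ show that $a(e_i)f_i$ is independent of $i$. If $e_1$ were a wall, the mixed right corner $(1,3)$ would give $a(e_1)=a(e_3)$, hence $f(e_1-e_3)=0$, which is false. So $e_1$ is interior, and the third triple gives $v_1=1/f(e_1+e_3)$. The types agree.

(b) The angle is not $\pi/3$, since $\alpha$ would then make an angle of cosine $-1/(2\sqrt2)$ with the root along $\beta+\gamma$. So we may use the coordinates of (a), with $\beta=e_3$, $\gamma=e_1$, and $\alpha=e_2$ or $e_2-e_3$. Both $e_1$ and $e_3$ are interior.

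The root $e_1-e_2$ cuts the piece, so $p=0$. Since $v_1\ne0$, (3) gives $v_2=0$. If $\alpha=e_2$, then also $u_2=0$, and $\alpha,\beta$ are not linked. Hence $\alpha=e_2-e_3$.

If $\alpha$ is interior, then $\beta'=e_2$, and $K$ contains the chamber $x_3>x_2>-x_1>0$. The triple $\{e_3-e_2,e_1+e_2,e_1+e_3\}$ gives $a(e_1+e_2)\ne0$. ∎

### 3.3. The possible pieces

Suppose the sides of a piece split into two nonempty sets with no links between them. By Lemma 4(b), applied in an adjacent piece, the sides there split in the same way, with the same orthogonal spans. This then holds for all pieces, contradicting primitivity. So the sides of every piece are connected by links. Also, by Lemma 4(b), three mutually orthogonal sides carry at most one link.

The full-rank reflection subgroups of $B_n$ are products of groups $B_j$ and $D_j$ on disjoint coordinates. Those of $F_4$ [DPR] are
$$F_4,\ B_4,\ D_4,\ B_3\tilde A_1,\ A_3\tilde A_1,\ A_2\tilde A_2,\ B_2^2,\ B_2A_1^2,\ A_1^4,\ A_1^2\tilde A_1^2$$
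and their duals, where from now on a tilde marks short roots. The linking conditions leave only

* in $B_n$: $\ B_n,\ D_n,\ B_j\times B_{n-j}$;
* in $F_4$: $\ F_4,\ B_4,\ C_4,\ D_4,\ \tilde D_4,\ B_3\tilde A_1,\ C_3A_1,\ B_2^2$.

In a product of two factors of type $B$ or $C$ (counting rank one), a mixed corner links the factors.

### 3.4. All mixed corners have the same type

Call a piece *blind* if it has an angle $\pi/4$ at an unmixed corner. Both sides there are walls. Product pieces are not blind, since each of their $\pi/4$ corners contains an interior side of the linking corner. A blind piece has no mixed corner, since any other $B_2$-corner of it has angle $\pi/2$ and contains one of those two walls.

Give each non-blind piece a type. If it has an angle $\pi/4$, use the type of that corner. Otherwise all its sides have one length, and we use the type vanishing on the other length. By the list and Lemma 4(a), this is well defined, and every mixed corner of the piece has this type.

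Adjacent non-blind pieces have the same type. Under a mutation they share a mixed corner. Under a reflection, corresponding $\pi/4$ corners coincide or satisfy Lemma 4(a). If there is no such corner, the lengths of the sides determine the type.

It remains to compare non-blind pieces $D,D'$ joined by a gallery whose intermediate pieces are blind. All its crossings are reflections, so its pieces are chambers of one group $G$. It never crosses a side of a $\pi/4$ corner.

*Case $G=F_4$.* The gallery lies in a coset $w\langle s_1,s_4\rangle$, where $s_1,s_4$ are the end nodes. No crossing within this coset is a mutation. Its chambers in $K$ form a product subset of $\{1,s_1\}\times\{1,s_4\}$. The blind ones also form a product subset, because the second simple root depends only on the first factor and the third only on the second. So the non-blind ones are connected, and $D,D'$ have the same type.

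*Case $G$ of type $B_n$ or $C_n$.* In coordinates for $G$, the chambers of the gallery have the form $0<y_1<y_{p_2}<\dots<y_{p_n}$. Near their common face, $K$ is the order cone of a poset on $\{2,\dots,n\}$. Let the linear extensions for $D,D'$ begin with $p,p'$. Since $p,p'$ are minimal, adjacent transpositions join them through linear extensions beginning with $p$ or $p'$.

Follow this path from $D$. As long as the crossings are reflections, the pieces are non-blind and keep their type. If we reach $D'$, we are done. Otherwise we meet a mutation from each end, across roots of the form $y_i-y_j$. Both types then vanish on the other length, so they agree.

### 3.5. The model

Let $k=(c,d)$ represent the common type, chosen arbitrarily if all pieces are blind. On each piece, define $f$ by imposing (2) on its sides. By Section 3.1, $f$ is unchanged under crossing. So (2) holds on the support.

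An active root $\alpha$ outside the support cuts some piece $D$. We must show that $k_\alpha=0$. In $B_n$, a piece $D_n$ is cut only by short roots and has $c=0$. A piece $B_j\times B_{n-j}$ is cut only by long roots and has $d=0$.

In $F_4$, the roots of each length form three *frames* of four orthogonal lines. Roots of equal length in different frames are non-orthogonal. Short reflections preserve each long frame, and conversely.

By duality, take $\alpha$ long, and suppose $d\ne0$. Then $D$ is not $F_4,B_4,D_4$ or $B_3\tilde A_1$, so its long sides lie in one frame. Reflection crossings preserve this property and the frame. So do mutations: since $d\ne0$, they cross a long side, and any new long side at the mutated corner is orthogonal to it. Thus the long support lies in one frame, and the support lies in a subsystem $C_4$. This contradicts primitivity and proves Theorem B. ∎

## 4. Deformations

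In this section $\Phi$ is irreducible. We first record three consequences of the definitions.

**(M1)** In a model of a solution, $k$ vanishes on the bisector of every right corner. Indeed, equal wall values give $f=0$ there, and different wall values give $a=0$.

**(M2)** At an $A_2$-corner where $k\ne0$, the functional $f$ vanishes on no root. For $l=1$ this follows from the equality of the wall values.

**(M3)** Conversely, let an odd function $a$ with the prescribed wall values satisfy (2), where $k\not\equiv0$ vanishes on the bisectors of right corners. Suppose the wall values agree at $A_2$-corners with $l=1$. Then all corner conditions hold, except possibly at $A_2$-corners whose roots all lie in $\ker f$. At a fully active $B_2$-corner, for instance, (Q) is the determinant condition for (2) to have a nonzero solution.

**Lemma 5.** *Let $(f,k)$ be a model with $k=0$ on a length class $\Lambda$. Suppose $\Phi=F_4$, or $\Phi=B_n$ with $\Lambda$ short. Then the solutions with this boundary datum and model form a connected set. If two active roots of $\Lambda\cap\ker f$ span an $A_2$, all active roots of $\Lambda\cap\ker f$ lie in it.*

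*Proof.* The model fixes all values except those on interior roots of $\Lambda\cap\ker f$. By (M3), these are constrained only by $A_2$ relations. In $B_n$ there are none.

In $F_4$, take $\Lambda$ long by duality. The only proper parabolic subsystem with a long $A_2$ and further long roots is $B_3$. If $\Phi\cap\ker f=B_3$, its short roots are inactive, say $x_i>0$ on $K$. Then the roots $e_i+e_j$ are inactive too. This proves the last assertion.

At most one relation remains. Up to signs it is $xy+yz+zx=0$, with some variables fixed at $\pm1$. Its solution set is a cone, an irreducible complex conic, or an affine space. Each is connected. ∎

In this situation we may, in particular, set $a=0$ on the roots of $\Lambda$ outside any subspace or frame containing the walls in $\Lambda$. The result is an equivalent solution.

The next lemma uses Tits' deformation argument and a theorem of Benson and Curtis [BC]: *in types $A,B,D,E_6,F_4,E_7$, an irreducible $W$-module $M$ is determined by the numbers $\dim M^{W_J}$ for $J\subseteq S$, except for the two modules of dimension $512$ in type $E_7$.*

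**Lemma 6.** *Let $a$ have a model with $k$ integer valued, and put $\Psi=\{\alpha:f(\alpha)\in\mathbb Z\}$. In types $A,B,D,E_6,F_4$, we have $a\sim a^\Psi$. In type $E_7$, this holds up to exchanging the two irreducibles of dimension $512$.*

*Proof.* The subsystem $\Psi$ contains the walls. Put $q_\alpha=e^{2\pi izk_\alpha}$ and $t(\alpha)=e^{2\pi izf(\alpha)}$. Define operators on the basis indexed by $K$ by (1), except that $A(\alpha)=a(\alpha)$ when $k_\alpha=0$.

We check the Hecke relations for generic $z$. They are immediate at corners with $m=2$ or $l=1$. At $A_2$-corners with $k=0$, they are the relations of $\rho_a$. If $f$ vanishes on no root of the corner, use (1).

There remains a $B_2$-corner on which $f$ vanishes on exactly one root line $\pm\gamma$. Then $k_\gamma=0$, by (2) or (M1). Perturb to $f(\gamma)=\eta$ and $k_\gamma=a(\gamma)\eta$, taking $a(\gamma)=0$ if $\gamma$ is inactive, and let $\eta\to0$ in (1). In both uses of (1), each wall has $A(\beta)=q_\beta$ or $A(-\beta)=q_\beta$, so the sector is a subquotient.

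The matrices are meromorphic in $z$. At $z=0$ and $z=1$ the Hecke algebra is $\mathbb CW$, and their limits are $\rho_a$ and $\rho_{a^\Psi}$ respectively.

Join $0$ to $1$ by a path avoiding the discrete set where a matrix has a pole, or the algebra or a parabolic subalgebra is not semisimple. Along it the irreducible characters vary continuously, and their multiplicities in our module are constant. Thus $\rho_{a^\Psi}$ is obtained from $\rho_a$ by a permutation of the irreducibles. The rank of the idempotent for the character $T_s\mapsto q_{\alpha_s}$ of each parabolic subalgebra is also constant. So the permutation preserves every $\dim M^{W_J}$, and [BC] applies. ∎

**Lemma 7.** *Let $\Phi$ be simply laced, possibly reducible, and let $a=1/f$ be a strict solution whose walls span $V$. Then $\Phi_0=\{\alpha:f(\alpha)\in\mathbb Z\}$.*

*Proof.* Replace $\Phi$ by the right-hand side, and choose a positive system on which $f\ge0$. Then $I=\{\alpha>0:f(\alpha)\le1\}$ is a lower ideal of the root poset. All walls lie in $\pm I$, and no root of $I$ is interior. So $K$ is a region of the arrangement defined by $I$. Since $I$ spans $V$, it contains all simple roots.

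Sommers and Tymoczko [ST, Proposition 6.1] prove the following, in the language of inversion sets: *a choice of one root from each pair $\pm\alpha$, $\alpha\in I$, is positive on some chamber if and only if no three chosen roots sum to zero.*

Let $P$ be the choice that is positive on $K$. If $\gamma\in P$ is not a sum of two elements of $P$, replacing $\gamma$ by $-\gamma$ preserves the condition. So $\gamma$ is a wall. In simply laced type, a root that is a sum of two roots of $\Phi_0$ lies in $\Phi_0$. Induction on the value at a point of $K$ gives $P\subseteq\Phi_0$. Hence $\Phi_0=\Phi$. ∎

## 5. Types $A$, $B$, $D$, $E_6$ and $F_4$

We prove $N(W)=1$ by induction on $|W|$. All subsystems of these types have components in the same list, and we may assume $W$ irreducible. Fix a boundary datum.

First suppose that $\Phi=B_n$, that there is a short wall, and that some primitive strict solution has a model with $d=0$. The long support connects all coordinates and lies in $\ker f$. After sign changes, $f_1=\dots=f_n\ne0$. All active $e_i$ then have the same value, which is $\pm1$, so none is interior. The active roots $e_i-e_j$ force all $x_i$ to have the same sign on $K$. Thus $K$ lies in a coset of $S_n$, and the boundary datum makes the short generator act by a fixed scalar. The result follows from type $A_{n-1}$. We exclude this case below.

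It suffices to prove two statements.

**(I)** If $W_0=W$, all strict solutions are equivalent.

**(II)** If $W_0\ne W$, every primitive strict solution is equivalent to an imprimitive strict one.

Indeed, let $a$ be supported in a proper subsystem. Induction in that subsystem and Lemma 3 give $a\sim a^{\Phi_0}$. Induction in $\Phi_0$ shows that the class of $a^{\Phi_0}$ depends only on the boundary datum.

### Proof of (I)

Two strict solutions $a,a'$ are primitive, so they have models $(f,k)$ and $(f',k')$. The walls span $V$, so $k$ determines $f$ linearly. If $k,k'$ are proportional, the solutions share a model. They are then equal, or equivalent by Lemma 5.

Otherwise there is no right corner, by (M1). By (M3),
$$a_z=(k+zk')/(f+zf')$$
is a solution for all but finitely many $z$. As $z\to0$, the value $a_z(\alpha)$ tends to $a(\alpha)$ if $f(\alpha)\neq0$, and to $a'(\alpha)$ otherwise. The limit has model $(f,k)$, so it is equivalent to $a$. Likewise the limit at $\infty$ is equivalent to $a'$. ∎

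### Proof of (II)

Let $(f,k)$ be a model of $a$. If some root length does not occur among the walls, scale the values on that length to zero. This preserves the corner conditions and ends at an imprimitive strict solution. So assume that every length occurs among the walls.

Suppose a functional $\nu\ne0$ vanishes on all walls. If $k$ vanishes on a class $\Lambda$, first use Lemma 5 to make $a=0$ on $\Lambda\setminus\ker\nu$, and then keep the values on $\Lambda$ fixed. Replace $f$ by $f+z\nu$ and let $z\to\infty$. By (M3),
$$a\sim a^{\Phi\cap\ker\nu}. \tag{4}$$

So assume that the walls span $V$. By Lemma 6, it now suffices to find an equivalent strict solution with a model in which $k$ is integral and $f$ is not integral on $\Phi$. In simply laced type, Lemma 7 shows that $a$ itself qualifies.

**Type $B_n$.** Normalize $d=1$ and put $e_{-i}=-e_i$. Join signed indices $i,j$ when $\pm(e_i-e_j)$ is a long wall. Along an edge, $f_i$ changes by $\pm1$. The edges divide the coordinates into blocks, and $K$ is a product over the blocks. There are at least two blocks, since $W_0\ne W$.

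Short walls in different blocks would form a right corner, contradicting (M1). So some block has no short wall. Its walls span its coordinate space, so it contains a path from an index to its negative. Along this path, some index $j$ has $f_j\in\{0,\pm\frac12\}$.

Choose a signed index $i$ of a short wall with $f_i=c$, and let $E$ be its connected component.

* Suppose $f$ takes the value $-c$ on $E$. Then $2c\in\mathbb Z$, and some $h\in E$ has $f_h\in\{0,\pm\frac12\}$. One of $e_h\pm e_j$ is interior to the product cone, so its $f$-value is not $0$ or $\pm1$. Hence $f_h-f_j\notin\mathbb Z$.
* Otherwise $c\ne0$ and $E\cap(-E)=\emptyset$. Add $z$ to $c$ and to every $f_h$ with $h\in E$. This preserves the wall equations, and gives a strict solution for all but finitely many $z$. Choose such a $z$ with $2(c+z)\in\mathbb Z$ and $c+z-f_j\notin\mathbb Z$.

In either case, apply Lemma 6 to the root system $C_n$, in which $e_i$ and its parameter are doubled.

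**Type $F_4$.** The maximal reflection subgroups have types $A_2\tilde A_2$, $B_4$ and $C_4$ [FT, Lemma 7].

Suppose $\Phi_0=A_2\tilde A_2$, so that $K$ is a product of two plane cones. The remaining long roots are $\pm(\omega_i+2\omega'_j)$, where $(\omega_i)$ and $(\omega_j')$ are triples of minuscule weights of the factors, each summing to zero. By duality assume $d\ne0$. By (M2), $f$ takes the values $0,\pm d$ on the $\omega_i$, and vanishes on some $\omega'_j$. So none of the three roots $\omega_i+2\omega_j'$ is interior. On a product cone, this forces every $\omega_i$ to have the same constant sign as $\omega'_j$, which is impossible.

By duality we may therefore assume that all short walls are among the $\pm e_i$. The other roots are $\pm e_i\pm e_j$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$.

If $c=0$, Lemma 5 lets us restrict the short support to one frame, and we are done. The same works if $d=0$ and the long walls lie in one frame.

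Suppose $d=0$ and the long walls do not lie in one frame. By Lemma 5, we may assume that they lie in $\{e_i-e_j:i,j\le3\}$. Since the walls span $V$, all $f_i=\pm c$, and $f_1=f_2=f_3$. Both roots $\frac12(e_1+e_2-e_3\pm e_4)$ then have $f\in\{0,\pm c\}$. But one of them is interior to the product cone $K$, a contradiction.

Now let $cd\ne0$. By (M1), no two orthogonal walls of equal length are adjacent.

*Claim. Up to signed permutation of the coordinates,*
$$K=\{x_1>0,\ x_2>0,\ -x_1<x_3<x_2,\ x_3<x_4\},\qquad a(e_1)=-a(e_2).$$

First, every extreme ray lies on a short wall. Otherwise the walls through it lie in a long $A_3$, and are the edges of a connected Hasse diagram on four points. They are then three pairwise adjacent walls, or a four-cycle with opposite walls orthogonal. The roots $a(\beta)\beta$ all have $f$-value $d$, and by (M2) adjacent ones make an angle $2\pi/3$. In both cases their sum has norm zero, contradicting $d\ne0$.

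Since no facet contains all extreme rays, there are at least two short walls. Any two short walls $e_i,e_j$ have opposite values, since $f$ does not vanish on the interior root $e_i-e_j$. So there are exactly two, say $e_1,e_2$, and they are not adjacent.

Order $\{0,\pm1,\dots,\pm4\}$ by $i\prec j$ if $x_i<x_j$ on $K$, where $x_0=0$. Since $e_1$ is a wall, only $0$ lies between $-1$ and $1$. The same holds for $-2$ and $2$.

The set $\{0,\pm1,\pm2\}$ is not order-convex. Otherwise, collapse it to a point and take a strictly increasing function $g$ on the quotient. The point $x_i=g(i)-g(-i)$ would show that $e_1,e_2$ are adjacent. So we may assume $-1\prec3\prec2$.

Any further relation among $0,\pm1,\pm2,\pm3$ would put a nonzero index between $-1$ and $1$, or between $-2$ and $2$. Thus the relations on the first three coordinates are those in the Claim.

If $x_4$ is bounded on both sides, we may likewise assume $-1\prec4\prec2$. Then $4$ and $-3$ are incomparable, and by symmetry we may assume $4\not\prec3$. The points $(x_1,x_2,-x_1,x_2)$ show that $e_1+e_3$ and $e_2-e_4$ are adjacent orthogonal walls, which is impossible.

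So, after a sign change, the walls involving $x_4$ are $e_4-e_h$, with $h$ in a nonempty antichain $H$. This antichain lies in the union of the chains $-1\prec3\prec2$ and $-2\prec-3\prec1$.

* If $H=\{3,-3\}$, we get adjacent orthogonal walls.
* For any other pair $H=\{h,h'\}$, one of the points $(1,1,\pm1)$ has $x_h=x_{h'}$. Its lift with $x_4=x_h$ spans an extreme ray on no short wall.
* If $H=\{h\}$, the wall $e_4-e_h$ is adjacent to both $e_1+e_3$ and $e_2-e_3$, and is orthogonal to one of them unless $h=\pm3$.

The symmetry $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$ lets us take $h=3$, proving the Claim.

Normalize $d=1$. Add $z(-1,1,1,1)$ to $(f_1,\dots,f_4)$ and $a(e_2)z$ to $c$. This preserves all wall equations. Choose $z$ so that the solution is strict and $f_2\in\mathbb Z$. Then $c$ and all $f_i$ are integers, $f_1+f_2=0$, and $f_4-f_3=\pm1$. Hence $f(\frac12\sum e_i)\notin\mathbb Z$, and Lemma 6 finishes the proof. ∎

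## 6. Types $E_7$ and $E_8$

### Upper bounds

Fix a boundary datum. Let $a$ be a strict solution, and let $\Phi'$ be the subsystem generated by its support. By Theorem B, $a=1/f$ on the active roots of $\Phi'$. Applying (4) inside $\Phi'$, we may assume that $\Phi'$ and $\Phi_0$ have the same span. The boundary datum determines $f$ on this span, so $\Phi'$ determines $a$. In particular, $a^0=a^{\Phi_0}$ depends only on the boundary datum.

If $\Phi'$ has no component $E_7$ or $E_8$, then $a\sim a^0$ by Section 5.

In $E_7$, the only other possibility is $\Phi'=\Phi$. So $N(E_7)\le2$. By Lemmas 6 and 7, the two representations differ at most by exchanging the irreducibles of dimension $512$.

In $E_8$, we show that at most two subsystems $\Phi'$ of type $E_7$, $E_7A_1$ or $E_8$ can occur. If $\Phi_0$ has rank less than $8$, at most one can.

Suppose $\Phi_0$ has rank $8$. A subsystem $\Phi'=E_7A_1$ is determined by its factor $A_1$, which is a component of $\Phi_0$. By Lemma 7, $\Phi_0$ is the set of roots of $\Phi'$ on which a real functional is integral. In each irreducible factor, such a full-rank subsystem is obtained by deleting one node of the extended Dynkin diagram. The possibilities are

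* in $E_7$: $\ E_7,\ D_6A_1,\ A_5A_2,\ A_3^2A_1,\ A_7$;
* in $E_8$: $\ E_8,\ E_7A_1,\ E_6A_2,\ D_5A_3,\ A_4^2,\ A_5A_2A_1,\ A_7A_1,\ D_8,\ A_8$.

Each has at most one component $A_1$. So at most two subsystems $E_7A_1$ occur, and at most one if $\Phi'=E_8$ also occurs. Hence $N(E_8)\le3$.

### Two representations of $E_7$

Take $\Psi=D_6\times\{\pm\theta\}\subset E_7$, with all roots of squared length $2$. The remaining roots have the form $\frac12(\pm e_1\pm\dots\pm e_6\pm\theta)$.

Number the boxes of the partition $(3,2,1)$, with box $1$ at the upper left. Let $K$ be the cone on which the $x_i$ increase along rows and down columns, $x_i>|x_1|$ for $i\ne1$, and $\theta>0$. It contains one $\Psi$-chamber for each of the $16$ standard tableaux. So it contains $16\cdot63=1008$ chambers of $E_7$.

Let $f_i$ be the content (column minus row) of box $i$, and put $f(\theta)=\varepsilon\in\{\pm1\}$. Consecutive entries of a standard tableau have content difference $\pm1$ when their boxes are adjacent, and of absolute value at least $2$ otherwise. Three consecutive entries in successively adjacent boxes lie in one row or one column. Also $f(e_i+e_1)=f(e_i-e_1)$. Finally, $\sum f_i=0$, so $f\in\frac12+\mathbb Z$ on roots outside $\Psi$. By (M3), $a=1/f$ is a strict solution, and so is $a^0=a^\Psi$.

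In the representation of $D_6$ underlying $a^0$, the two fork generators act by the same matrix. So it factors through $S_6$, and $-1\in W(D_6)$ acts trivially. By Lemma 3, $-1\in W(E_7)$ acts on $\rho_{a^0}$ as the scalar $\varepsilon$.

*The element $-1$ does not act as a scalar on $\rho=\rho_a$.* To prove this, define $X_vC_w=f(wv)C_w$ for $v\in V$. Direct calculation gives
$$\rho(s)X_v\rho(s)=X_{sv}+(v,\alpha_s)\rho(s).$$
Following Drinfeld [Dr], put
$$Y_v=X_v-\tfrac12\sum_{\gamma>0}(v,\gamma)\rho(s_\gamma).$$
Then $\rho(s)Y_v\rho(s)=Y_{sv}$. If $-1$ were scalar, we would have $Y_v=Y_{-v}$, hence $Y_v=0$. Every $W$-submodule would then be stable under all $X_v$.

The $X_v$ separate the basis vectors. Indeed, the stabilizer of $f$ is generated by the reflections with $f(\alpha)=0$. None of these roots is interior, so $K$ lies in one chamber of that stabilizer.

Every submodule would therefore be spanned by basis vectors, and by minimality $\rho$ would be irreducible of dimension $1008$. But the largest irreducible degree of $W(E_7)$ is $512$ [GP]. Thus $a\not\sim a^0$ and $N(E_7)=2$.

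Let $\varphi_\pm$ be the character of degree $512$ on which $-1$ acts as $\pm1$, so that $\varphi_-=\varphi_+\otimes\mathrm{sgn}$. Our two representations differ by exchanging these characters, and $1008<1024$. Their characters therefore satisfy
$$\chi_a-\chi_{a^0}=\varphi_{-\varepsilon}-\varphi_\varepsilon. \tag{5}$$

### Three representations of $E_8$

Take orthogonal roots $\theta_+,\theta_-$. The roots orthogonal to both form a $D_6$. Use the cone and boundary values above on $D_6$, and add the walls $\theta_\pm$ with values $\pm1$. Let $a^0$ be the resulting solution supported on $D_6A_1^2$.

For $\varepsilon=\pm$, the roots orthogonal to $\theta_{-\varepsilon}$ form an $E_7$ containing $D_6$ and $\theta_\varepsilon$. The solution $1/f$ on this $E_7$, together with the wall $\theta_{-\varepsilon}$, extends by zero to a strict solution $a^\varepsilon$. All three solutions have the same boundary datum.

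By (5), $\chi_{a^\varepsilon}-\chi_{a^0}$ is induced from the product of $\varphi_{-\varepsilon}-\varphi_\varepsilon$ with a linear character of $A_1$. Evaluate it on the class of elements $-s_\gamma$.

This class meets $W(E_7)\times W(A_1)$ in two ways. One element is $(-1,1)$, whose centralizer in $W(E_8)$ is exactly this subgroup. The other elements have an $E_7$-component of determinant $1$, where $\varphi_+=\varphi_-$. So the value is $-1024\,\varepsilon$.

The three characters are distinct, and $N(E_8)=3$. ∎

## 7. Dihedral groups, $H_3$ and $H_4$

Let $W=\langle s,t\rangle$ have type $I_2(m)$. It has $r=\lfloor(m-1)/2\rfloor$ irreducibles of dimension two. By triangularity, each basis vector of a minimal pair generates the module. So $K=W$ carries only the regular representation.

Otherwise $K$ is an arc, and an end vector is an eigenvector of a generator, say $s$. Then $\rho$ is a quotient of $\operatorname{Ind}_{\langle s\rangle}^W(\pm1)$, which is multiplicity free. The traces of $s$ and $t$ are sums of boundary values, and they determine the linear constituents. So the boundary datum determines the number $j$ of two-dimensional constituents, leaving at most $\binom rj$ classes.

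Conversely, take any sum of $j\ge1$ distinct two-dimensional irreducibles, realized orthogonally over $\mathbb R$. Choose a cyclic vector $v$ fixed by $t$. The spans of the initial segments of $v,sv,tsv,\dots$ are stable alternately under $t$ and $s$. They therefore grow strictly until they fill the module.

Gram–Schmidt now gives an AY basis indexed by the first $2j$ elements of $e,s,st,\dots$. It is minimal, since a zero off-diagonal coefficient would make a proper initial span invariant. The boundary values are $1$ and $-1$, since $t$ has trace zero. Thus $\binom rj$ is attained, and
$$N(I_2(m))=\binom r{\lfloor r/2\rfloor}.$$
In particular, $N(G_2)=2$.

Finally, induce the two two-dimensional pairs of $I_2(5)$ to $H_3$ or $H_4$. By [ABR2, Theorem 2.8 and Remark 2.9], the results are minimal pairs with the same boundary datum. The elements $st$ and $(st)^2$ have different traces in the reflection representation, so they are not conjugate. The induced character values at $st$ are therefore the same positive multiple of $2\cos(2\pi/5)$ and $2\cos(4\pi/5)$. They differ, which completes the proof of Theorem A. ∎
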